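\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{indentfirst}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{exm}{Example}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title{A converse to the nilpotency theorem for almost nonnegatively curved manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a finite nilpotent complex and $k$ a positive integer. We construct a closed manifold of almost nonnegative
sectional curvature which has, through degree $k$, the same cohomology as $X$ with coefficients in every rational local system on $X$.
It also has the same cup products and the same Sullivan model in this range. Together with the nilpotency theorem of Kapovitch, Petrunin and Tuschmann,
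this characterizes, up to finite covers, the complexes whose twisted cohomology occurs in almost nonnegative curvature.
We also prove a partial stable converse to the Bott-Grove-Halperin conjecture.
\end{abstract}

\section{Introduction}

Let $X$ be a connected CW complex and $L$ a local system of rational vector spaces on $X$, of any rank.
We refer to the groups $H^p(X,L)$, together with their cup products, as the twisted cohomology of $X$.
The trivial system gives the cohomology ring, and systems of infinite rank give the cohomology of all covering spaces.
When $X$ is a manifold, the rank one system defined by a closed one form $\theta$ gives the Morse-Novikov cohomology $H^p(X,\theta)$.

A closed manifold $M$ has almost nonnegative sectional curvature if it carries metrics $g_i$ with
$$sec(g_i)\geq -\frac{1}{i}, \qquad diam(g_i)\leq 1.$$
By Gromov \cite{Gr}, its Betti numbers are bounded in terms of its dimension.
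There are also restrictions which do not involve the dimension. Fukaya and Yamaguchi \cite{FY} showed that $\pi_1(M)$ is almost nilpotent,
and Kapovitch, Petrunin and Tuschmann \cite{KPT} showed that a finite cover of $M$ is a nilpotent space.
From this Chen \cite{C} deduced that $H^p(M,\theta)=0$ whenever $[\theta]\neq 0$.
See \cite{BLO, Wi} for other consequences, and \cite{HHWZ, Wa} for recent fibration theorems.

It is natural to ask whether the curvature condition forces any further vanishing theorem, or any relation among cup products or Massey products.
We show that in any fixed range of degrees it does not, if the dimension is left free.

Call a map \emph{$k$-acyclic} if its homotopy fiber $\Phi$ satisfies $\widetilde H_q(\Phi,\Q)=0$ for $q\leq k$.
We say that $M$ \emph{realizes $X$ through degree $k$} if there are $k$-acyclic maps
$$M\longrightarrow Y\longleftarrow X$$
such that the second one is an isomorphism on $\pi_1$. We then have an epimorphism $\rho:\pi_1(M)\to\pi_1(X)$ and natural isomorphisms
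\begin{equation}\label{same}
H^p(X,L)\simeq H^p(M,\rho^*L), \qquad p\leq k,
\end{equation}
for all $L$, compatible with cup products. The Sullivan minimal models of $M$ and $X$ also agree in degrees $\leq k$.

We say that $X$ is \emph{$\Q$-nilpotent} if $\pi_1(X)$ is finitely generated and nilpotent, and each homology group $H_q(\widetilde X,\Q)$
of the universal cover is a finite dimensional unipotent representation of $\pi_1(X)$.
Finite nilpotent complexes are $\Q$-nilpotent. Our main result is the following theorem.

\begin{thm}\label{main}
For a finite connected complex $X$ the following are equivalent.

(1) Some finite cover of $X$ is $\Q$-nilpotent.

(2) Some finite cover of $X$ is, for every $k$, realized through degree $k$ by a closed manifold of almost nonnegative sectional curvature.
\end{thm}

That (2) implies (1) follows from \cite{KPT}. The other direction comes from the following construction, in which $X$ need not be finite.

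\begin{thm}\label{real}
Let $X$ be a $\Q$-nilpotent complex and $k\geq 1$. Then $X$ is realized through degree $k$ by a closed manifold $M$
of almost nonnegative sectional curvature. Moreover, $\pi_{2i}(M)\otimes\Q=0$ for all $i\geq 1$.
\end{thm}

This is an analogue of the theorem of Kan and Thurston \cite{KT} that every connected space has the twisted homology of an aspherical one.
As in their theorem, the fundamental group is enlarged.

\begin{exm}
For $2\leq p\leq k$ choose any unipotent matrix $A_p\in GL(b_p,\Z)$. Let $X$ be the mapping torus of a self map of a wedge of spheres,
with $b_p$ spheres of dimension $p$, which induces $A_p$ on $H_p$. Theorem \ref{real} gives an almost nonnegatively curved $M$ with $b_1(M)=1$
whose infinite cyclic cover $\overline M$ has $H_1(\overline M,\Q)=0$ and $H_p(\overline M,\Q)=\Q^{b_p}$, with monodromy $A_p$.
The vanishing of Morse-Novikov cohomology restricts the eigenvalues of the monodromy. We see that nothing restricts its Jordan blocks with eigenvalue one.
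\end{exm}

Every algebra as in the next statement is the cohomology ring of a simply connected space \cite{S}. Therefore we obtain

\begin{cor}\label{ring}
Let $H$ be a graded commutative $\Q$-algebra of finite type with $H^0=\Q$ and $H^1=0$. For every $k$ there is a closed manifold
of almost nonnegative sectional curvature whose rational cohomology ring agrees with $H$ in degrees $\leq k$.
Likewise, every simply connected minimal Sullivan algebra of finite type agrees in degrees $\leq k$ with the minimal model of such a manifold.
\end{cor}

Corollary \ref{ring} is not expected to hold for simply connected manifolds. The Bott-Grove-Halperin conjecture, in the form given in \cite{G},
predicts that these are rationally elliptic, that is, both $H^*(M,\Q)$ and $\pi_*(M)\otimes\Q$ are finite dimensional.
The easier half of our construction gives a partial converse to this conjecture.

\begin{thm}\label{ell}
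Let $X$ be a simply connected rationally elliptic space whose rational Hurewicz map is injective in even degrees.
Then the product of $X$ with finitely many odd dimensional spheres is rationally homotopy equivalent to a closed simply connected manifold
of almost nonnegative sectional curvature. The dimensions of these spheres can be taken arbitrarily large.
\end{thm}

We point out the limits of these results. The coefficients have characteristic zero, and the dimension of $M$ is much larger than $k$.
The manifolds in Theorem \ref{real} have rationally elliptic universal covers and finite $\pi_2$. So they leave open both the
Bott-Grove-Halperin conjecture and the conjecture of \cite{KPT} that $\pi_1$ acts almost trivially on $\pi_2$.

The proof of Theorem \ref{real} climbs the rational Postnikov tower of $X$. At each step we have a manifold $M$ and a class $\alpha\in H^{j+1}(M,\Q)$,
and we must imitate the $K(\Q,j)$-fibration which kills $\alpha$. Our only geometric tool is the theorem of \cite{FY} on bundles with compact structure group.
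When $j$ is odd, we take a sphere bundle whose Euler class is a multiple of $\alpha$. This step is familiar. See \cite{BK} for the realization of
characteristic classes up to multiples, and \cite{GSX} for killing even cohomology by odd spherical fibrations.

The difficulty is the case of even $j$, since a compact group has no rational characteristic class of odd degree.
We write the missing generator $z$, with $dz=\alpha$, in the form
$$z=-\sum_{s=1}^n t^{(s)}y^{(s)}+\text{terms which vanish on the fiber},$$
where $t^{(s)}$ and $y^{(s)}$ have odd degree and therefore come from sphere bundles.
We then divide by the group of signed permutations of the index $s$. As in the theorem of Dold and Thom on symmetric products \cite{DT},
the invariants of the fiber form a polynomial algebra in a range of degrees. The main point is to make all the unwanted generators of this algebra
have even degree, so that further sphere bundles remove them. This is done in section 4.

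\section{Basic properties of acyclic maps and Sullivan models}

This section lists the known facts that we use. All spaces are connected, and cohomology has rational coefficients unless we say otherwise.

\begin{thm}\label{curv}
Let $M$ be a closed manifold of almost nonnegative sectional curvature.

(1) {\rm (\cite{FY}, Theorem 0.18)} Let $E\to M$ be a smooth bundle with compact structure group whose fiber is a closed manifold with an invariant metric of
nonnegative sectional curvature. Then $E$ has almost nonnegative sectional curvature.

(2) {\rm (\cite{KPT}, Theorem A)} A finite cover of $M$ is a nilpotent space.
\end{thm}

The cover in (2) can be taken regular. Let $\cO$ be the class of closed manifolds of almost nonnegative sectional curvature with
$\pi_{2i}\otimes\Q=0$ for all $i\geq 1$. It contains the nilmanifolds, which are iterated principal circle bundles.
By the homotopy exact sequence, $\cO$ is closed under the bundles in (1) whose fibers have no even rational homotopy.

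The Stiefel manifold $U(r+l)/U(l)$ is $2l$-connected and has no even rational homotopy. It has a nonnegatively curved metric
for which $U(r)$ acts freely and isometrically. Hence every finite group acts freely and isometrically on Stiefel manifolds of arbitrarily high connectivity.

\begin{lem}\label{acyc}
(1) A $k$-acyclic map is onto on $\pi_1$. For every local system of rational vector spaces on its target, it is an isomorphism on homology and cohomology
in degrees $\leq k$, and injective on $H^{k+1}$.

(2) Compositions and homotopy pullbacks of $k$-acyclic maps are $k$-acyclic.

(3) A map to a simply connected space which is an isomorphism on rational homology in degrees $\leq k+1$ is $k$-acyclic.
\end{lem}

\begin{proof}
Parts 1 and 2 follow from the Serre spectral sequence. In part 3 the homotopy fiber $\Phi$ of the map $E\to B$ is connected.
If $q\geq 1$ is the first degree with $H_q(\Phi)\neq 0$, then the sequence
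$$H_{q+1}(E)\to H_{q+1}(B)\to H_q(\Phi)\to H_q(E)\to H_q(B)$$
is exact. Hence $q>k$.
\end{proof}

The next facts can be found in Chapter II of \cite{HMR} and Chapter II of \cite{BoK}.

\begin{thm}\label{nilp}
(1) A space with nilpotent fundamental group is nilpotent if and only if this group acts nilpotently on each homology group of the universal cover.
In this case its Postnikov tower can be refined to a tower of principal fibrations.

(2) Let $N$ be a finite nilpotent complex and $N'\to N$ a regular cover. Then each $H_q(N',\Q)$ is a finite dimensional unipotent representation of the deck group.
\end{thm}

We write $A(N)$ for Sullivan's algebra of rational polynomial forms on the singular simplices of $N$ \cite{S, FHT}.
If a finite group $G$ acts freely on a manifold $N$, then $A(N)^G=A(N/G)$.
By a cdga we mean a commutative differential graded algebra over $\Q$, and $\Lambda V$ is the free graded commutative algebra on $V$.

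\begin{thm}\label{model}
Let $N$ be a closed nilpotent manifold with an action of a finite group $G$. Then $N$ has a minimal model
$\varphi:(\Lambda V,d)\to A(N)$ with the following properties.

(1) Each $V^q$ is finite dimensional. For $q\geq 2$ we have $V^q\simeq Hom(\pi_q(N),\Q)$, and the linear part of a cocycle of degree $q$
is the value of its class on $\pi_q(N)$.

(2) $G$ acts linearly on $V$, and $d$ and $\varphi$ are equivariant. For each $q$ there is a decomposition
$V^{\leq q}=V_1\oplus\cdots\oplus V_r$ into homogeneous $G$-modules with
\begin{equation}\label{layers}
dV_i\subset\Lambda^{\geq 2}(V_1\oplus\cdots\oplus V_{i-1}).
\end{equation}
\end{thm}

\begin{proof}
Part 1 is Sullivan's theorem \cite{S}. In the usual construction of the minimal model, each new space of generators $V_i$ is a cohomology group
of the mapping cone of the part already built. One defines $d$ and $\varphi$ on $V_i$ by a linear choice of representing cocycles.
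Averaging over $G$ makes this choice equivariant, which gives part 2.
\end{proof}

\section{Iterated sphere bundles}

In this section we realize extensions of a cdga by odd generators geometrically, in the presence of a finite group.
We begin with a twisted version of a standard fact; compare \cite{BK}.

\begin{lem}\label{euler}
Let $B$ be a finite complex, $w\in H^1(B,\Z_2)$ and $e\in H^{2m}(B,\Z_w)$, where $m\geq 1$ and $\Z_w$ denotes the integers twisted by $w$.
Then there are an integer $\lambda\geq 1$ and a vector bundle of rank $2m$ over $B$ with first Stiefel-Whitney class $w$ and twisted Euler class $\lambda e$.
\end{lem}

\begin{proof}
Let $K=K(\Z,2m)$ be a topological abelian group on which $\Z_2$ acts by $-1$, and put $K_w=E\Z_2\times_{\Z_2}K$.
The pair $(w,e)$ is classified by a map $B\to K_w$. Multiplication by $\lambda$ defines a self map $\mu_\lambda$ of $K_w$
which fixes the zero section $B\Z_2$.

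The classes $w_1,e,p_1,\dots,p_{m-1}$ define a map
$$\psi:BO(2m)\to T=K_w\times\prod_{i=1}^{m-1}K(\Z,4i).$$
For $m=1$ it is a homotopy equivalence. For $m\geq 2$ it is an isomorphism on $\pi_1$ and a rational equivalence on universal covers,
and $\pi_2(T)=0$. So its homotopy fiber is simply connected with finite homotopy groups.
Let $\iota:K_w\to T$ be the inclusion of the first factor. Over $B\Z_2$ it lifts through $\psi$, because the sum of the canonical line bundle and a trivial bundle of rank $2m-1$
has zero Euler and Pontryagin classes.

Let $P$ be a finite local system on $K_w$ and $q\geq 0$. We claim that some $\mu_\lambda$ induces zero on $H^q(K_w,B\Z_2;P)$.
The telescope of the self maps $2,3,4,\dots$ of $K$ is $K(\Q,2m)$, whose reduced homology with finite coefficients vanishes.
The homology groups of $K$ with finite coefficients are finite. By duality, some $\mu_\lambda$ therefore induces zero on $\widetilde H^b(K,P)$ for all $b\leq q$.
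By the Serre spectral sequence of the pair $(K_w,B\Z_2)$ over $B\Z_2$, a power of this map proves the claim.

Now lift $\iota$ through the Moore-Postnikov tower of $\psi$, relative to $B\Z_2$. Each obstruction lies in a group as above,
so it vanishes after composition with some $\mu_\lambda$. Thus for each stage of the tower, some $\iota\circ\mu_\lambda$ lifts to that stage.
Since $B$ is finite dimensional, the composition of $B\to K_w$ with some $\iota\circ\mu_\lambda$ lifts to $BO(2m)$.
\end{proof}

Let a finite group $\Gamma$ act on a cdga $\cA$. An \emph{odd extension} of $\cA$ is a cdga $\cB=\cA\otimes\Lambda(y_1,\dots,y_h)$, with differential and
$\Gamma$-action extending those of $\cA$, such that

(a) the $y_i$ have positive odd degrees and are permuted by $\Gamma$ up to sign;

(b) their orbits can be ordered so that each $dy_i$ lies in the subalgebra generated by $\cA$ and the earlier orbits.

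\begin{thm}\label{tower}
Let $\Gamma$ act freely on a closed manifold $N$, let $\varphi:\cA\to A(N)$ be an equivariant morphism, and let $\cB$ be an odd extension of $\cA$.
Then there are an equivariant bundle $p:E\to N$, which is an iterated bundle of spheres of dimensions $\deg y_i$,
and an equivariant morphism $\varphi':\cB\to A(E)$ extending $p^*\varphi$, with the following properties.

(1) For every closed connected submanifold $Z\subset N$, the induced map $A(Z)\otimes_{\cA}\cB\to A(p^{-1}Z)$ is a quasi-isomorphism.

(2) If $N/\Gamma$ has almost nonnegative sectional curvature, so does $E/\Gamma$. If $N/\Gamma\in\cO$, then $E/\Gamma\in\cO$.
\end{thm}

\begin{proof}
Adjoining odd generators preserves quasi-isomorphisms. So by induction we may assume that there is a single orbit.
Let $y$ be one of its members, of degree $2m-1$. Let $H\subset\Gamma$ be the stabilizer of the line $\Q y$, and let $\chi:H\to\{\pm1\}$ be the character by which it acts on $y$.

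The cocycle $e=\varphi(dy)$ transforms by $\chi$, so it defines a class in $H^{2m}(N/H,\Q_\chi)$.
Apply Lemma \ref{euler} to an integral multiple of this class and pull the sphere bundle back to $N$.
We get an oriented $H$-equivariant sphere bundle $q:S\to N$ with rational Euler class $\lambda[e]$, $\lambda\neq 0$, such that $H$ acts on the orientation of the fibers by $\chi$.
The Euler class is the transgression of the class of the fiber. Hence there is $\omega\in A^{2m-1}(S)$ with $d\omega=q^*e$
whose restriction to a fiber is nonzero in cohomology. Replacing $\omega$ by $|H|^{-1}\sum_h\chi(h)\,h\cdot\omega$ keeps both properties and gives $h\cdot\omega=\chi(h)\omega$.

Let $E$ be the fiber product over $N$ of the translates $\gamma S$, for $\gamma\in\Gamma/H$. It carries a natural $\Gamma$-action, and the projection $pr:E\to S$ is $H$-equivariant.
Put $\varphi'(\gamma y)=\gamma\cdot pr^*\omega$. This is well defined and equivariant, and it commutes with $d$.
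Part 1 follows from the Gysin sequence, applied to one sphere at a time.

If $r=[\Gamma:H]$, then $E/\Gamma\to N/\Gamma$ has fiber $(S^{2m-1})^r$ and structure group $O(2m)^r\rtimes \Sigma_r$, where $\Sigma_r$ is the symmetric group.
So part 2 follows from Theorem \ref{curv}.
\end{proof}

\section{A symmetric product construction for Sullivan algebras}

In this section we kill a class of odd degree by means of an odd extension. This is the key step in the proof of Theorem \ref{real}.

Let $G$ be a finite group and $V=V_1\oplus\cdots\oplus V_r$ a sum of finite dimensional $G$-modules, each concentrated in one positive \emph{odd} degree.
Let $\cA=(\Lambda V,d)$, where $d$ is equivariant and satisfies (\ref{layers}). Denote by $\cA^+$ the ideal of elements of positive degree.
Let $W_n=\Z_2^n\rtimes \Sigma_n$ be the group of signed permutations, acting trivially on $\cA$.

\begin{thm}\label{key}
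Let $j\geq 2$ be even and let $\alpha\in\Lambda^{\geq 2}V$ be a $G$-invariant cocycle of degree $j+1$.
For every $n\geq 1$ there are an odd extension $\cB$ of $\cA$ for the group $G\times W_n$, and an invariant element $z\in\cB$ of degree $j$, such that
$$dz=\alpha$$
and the map
$$\Q[z]\longrightarrow H^*(\cB/\cA^+\cB)^{W_n}$$
is an isomorphism in degrees $\leq 2n$.
\end{thm}

We first turn $\alpha$ into a finite linear system. The parities in the next lemma are what make the construction work.

\begin{lem}\label{lin}
There are a finite $G$-set $I$ with a fixed element $0$, $G$-invariant functions $\delta,\ell:I\to\Z_{\geq 0}$,
a matrix $c=(c_{\mu\nu})_{\mu,\nu\in I}$ and a column vector $\beta=(\beta_\mu)_{\mu\in I}$ with entries in $\cA^+$, such that

(1) $\delta(\mu)$ is even, $\delta(\mu)\leq j-2$, and $\delta(0)=\ell(0)=0$;

(2) $c_{\mu\nu}$ has degree $\delta(\nu)-\delta(\mu)+1$ and vanishes unless $\ell(\mu)<\ell(\nu)$, and $\beta_\mu$ has degree $j-\delta(\mu)$;

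(3) $g\cdot c_{\mu\nu}=c_{g\mu,g\nu}$ and $g\cdot\beta_\mu=\beta_{g\mu}$ for $g\in G$;

(4) if $e_0$ is the coordinate vector of $0\in I$, then
\begin{equation}\label{system}
dc=-c^2,\qquad d\beta+c\beta=\alpha e_0.
\end{equation}
\end{lem}

\begin{proof}
We use the acyclic closure of $\cA$; compare \cite{FHT}. Let $\overline V_i$ be a copy of $V_i$ with degree lowered by one, so that this degree is even and nonnegative.
We define inductively an equivariant differential $D$, extending $d$, on
$$\cE_i=\Lambda(V_1\oplus\cdots\oplus V_i)\otimes\Lambda(\overline V_1\oplus\cdots\oplus\overline V_i),$$
so that $H^*(\cE_i)=\Q$. For $v\in V_i$ the cocycle $dv$ is exact in $\cE_{i-1}$. By averaging there is an equivariant linear map $h:V_i\to\cE_{i-1}$ with $Dh(v)=dv$. Put
$$D\overline v=v-h(v).$$
Then $\cE_i=\cE_{i-1}\otimes\Lambda(\overline V_i\oplus D\overline V_i)$, so $H^*(\cE_i)=\Q$.

Hence $\alpha=D\sigma$ for some $G$-invariant $\sigma\in\cE_r$ of degree $j$. Consider the ideal $J=\Lambda^{\geq 2}V\otimes\Lambda\overline V$, which is stable under $D$.
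We claim that $\sigma\in J$. Since $j$ is even, every term of $\sigma$ contains an even number of factors from $V$.
So $\sigma-\sigma_0\in J$ for a polynomial $\sigma_0\in\Lambda\overline V$ of degree $j>0$. As $\alpha\in J$, we get $D\sigma_0\in J$.
Suppose that $\sigma_0\neq 0$. Fix bases of the $V_i$, and take the largest $i$ such that $\sigma_0$ involves a variable $\overline v\in\overline V_i$.
The values of $h$ which occur in $D\sigma_0$ lie in $\cE_{i-1}$. So the coefficient of $v$ in $D\sigma_0$ is $\partial\sigma_0/\partial\overline v\neq 0$.
This contradicts $D\sigma_0\in J$ and proves the claim. In particular, the monomials in $\overline V$ which occur in $\sigma$ have degree at most $j-2$.

Assign positive integer weights to $\overline V_1,\dots,\overline V_r$ in turn, and extend them additively to monomials in $\overline V$.
Choose the weight of $\overline V_i$ larger than that of every monomial which occurs in $h(V_i)$.
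For a monomial $u\in\Lambda\overline V$, the element $Du$ is then a combination of monomials of smaller weight and no larger degree, with coefficients of odd degree in $\cA$.

Let $U\subset\Lambda\overline V$ be spanned by the monomials of degree $\leq j-2$ and weight $\leq C$, where $C$ is so large that $\sigma\in\cA\otimes U$.
Then $U$ is a finite dimensional $G$-module, graded by degree and weight, and $\cA\otimes U$ is stable under $D$. Its part of weight zero is $\Q\cdot 1$.
Every finite dimensional $\Q G$-module is a direct summand of a free one. So we can enlarge each graded piece of positive weight to a free $\Q G$-module,
setting $D=0$ on the added summand.

Now $U$ has a homogeneous basis $(u_\mu)_{\mu\in I}$ which is permuted by $G$, with $u_0=1$. Let $\delta(\mu)$ and $\ell(\mu)$ be the degree and weight of $u_\mu$, and write
$$Du_\nu=\sum_\mu c_{\mu\nu}u_\mu,\qquad \sigma=\sum_\mu\beta_\mu u_\mu.$$
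Properties 1-3 hold by construction. The entries of $c$ are odd and those of $\beta$ are even, so the equations $D^2=0$ and $D\sigma=\alpha$ become (\ref{system}).
\end{proof}

We now prove Theorem \ref{key}. Adjoin to $\cA$ a generator $t$ of degree $1$ and generators $y_\mu$, $\mu\in I$, of degree $j-1-\delta(\mu)$.
These degrees are odd and positive. Put
\begin{equation}\label{dy}
dt=0,\qquad dy=-cy.
\end{equation}
Then $d^2y=-(dc)y+c\,dy=c^2y-c^2y=0$. Let $G$ fix $t$ and permute the $y_\mu$. Give $t$ weight $0$ and $y_\mu$ weight $\ell(\mu)$.

Let $R$ be the span of the monomials of positive even length in $t$ and the $y_\mu$. It is finite dimensional and lies in even degrees $\geq 2$.
By (\ref{dy}) we have $dR\subset\cA^+\otimes R$. Here $d$ preserves the number of factors $t$ and the number of factors $y$, and it strictly raises the weight.

Take $n$ copies $t^{(s)},y^{(s)}_\mu$, $1\leq s\leq n$, of these generators and set
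$$\cB_1=\cA\otimes\Lambda\big(t^{(s)},y^{(s)}_\mu\big).$$
The $s$-th factor $\Z_2$ of $W_n$ changes the signs of all generators of the $s$-th copy, and $\Sigma_n$ permutes the copies.
Ordering the orbits by decreasing weight, we see that $\cB_1$ is an odd extension of $\cA$.

For $f\in R$ let $f^{(s)}$ be its $s$-th copy, and form the power sum
$$P(f)=\sum_{s=1}^n f^{(s)}.$$
It is $W_n$-invariant, and the $\cA$-linear extension of $P$ commutes with $d$. Define
$$\xi_\mu=\beta_\mu-P(ty_\mu).$$
Since $d(ty)=tcy=-c\,(ty)$, the system (\ref{system}) gives
\begin{equation}\label{dxi}
d\xi=-c\xi+\alpha e_0.
\end{equation}

Next we kill all the power sums except $P(ty_0)$. Let $\eta$ be the column vector whose entries are

(i) the elements $\xi_\mu$ with $\mu\neq 0$;

(ii) the elements $P(f)$, where $f$ runs over a basis of monomials of $R$ with all the $ty_\mu$ left out.

\noindent Note that $c_{\mu 0}=0$ for all $\mu$, because $\ell(0)=0$. By (\ref{dxi}) and the description of $dR$, we have
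\begin{equation}\label{deta}
d\eta=-b\eta,\qquad db=-b^2,
\end{equation}
for a block diagonal matrix $b$ with odd entries in $\cA^+$. Its first block is $(c_{\mu\nu})_{\mu,\nu\neq 0}$.
Its second block is the matrix of $-d$ on the monomials in (ii), and for this block $db=-b^2$ expresses $d^2=0$ in $\cA\otimes R$.

For each entry $\eta_i$ adjoin a generator $w_i$ of degree $\deg\eta_i-1$, which is odd and positive. Put
$$\cB=\cB_1\otimes\Lambda(w_i),\qquad dw=\eta-bw.$$
By (\ref{deta}),
$$d^2w=-b\eta+b^2w+b(\eta-bw)=0.$$
Let $W_n$ fix the $w_i$, and let $G$ permute them up to sign in the same way as their labels $\mu$ and $f$. Then $d$ is equivariant.
An entry $b_{il}$ vanishes unless the label $l$ has larger weight than the label $i$. So we may order these orbits by decreasing weight as well, and $\cB$ is an odd extension of $\cA$.

Write $w_\nu$ for the generator which belongs to $\xi_\nu$, and define the invariant element
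$$z=\xi_0-\sum_{\nu\neq 0}c_{0\nu}w_\nu.$$
Using $dc=-c^2$ and $c_{00}=0$, we compute
$$d\Big(\sum_{\nu\neq 0}c_{0\nu}w_\nu\Big)=-\sum_{\nu\neq 0}(c^2)_{0\nu}w_\nu-\sum_{\nu\neq 0}c_{0\nu}\xi_\nu+\sum_{\nu\neq 0}(c^2)_{0\nu}w_\nu
=-\sum_{\nu\neq 0}c_{0\nu}\xi_\nu.$$
Together with (\ref{dxi}), this gives $dz=\alpha$.

It remains to compute the invariant cohomology of
$$\cB/\cA^+\cB=\Lambda\big(t^{(s)},y^{(s)}_\mu\big)\otimes\Lambda(w_i).$$
In this quotient $c$, $b$ and $\beta$ vanish. So the $t^{(s)}$ and $y^{(s)}_\mu$ are closed, and $z=-P(ty_0)$.
The $w_i$ correspond bijectively to the basis monomials $f\neq ty_0$ of $R$, with $dw_i=\pm P(f)$.

The $\Z_2^n$-invariants of $\Lambda(t^{(s)},y^{(s)}_\mu)$ form the evenly graded algebra $(\Q\oplus R)^{\otimes n}$.
The $\Sigma_n$-invariants of the latter have as a basis the symmetrizations of the tensors
$$f_1\otimes\cdots\otimes f_m\otimes 1\otimes\cdots\otimes 1,\qquad m\leq n,$$
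one for each multiset of basis monomials $f_1,\dots,f_m$ of $R$.
The product $P(f_1)\cdots P(f_m)$ is a nonzero multiple of this basis element, plus basis elements with fewer than $m$ factors from $R$.
Hence $P$ maps $\Lambda^{\leq n}R$ isomorphically onto the $W_n$-invariants. Since $\Lambda^{>n}R$ lies in degrees $\geq 2n+2$, the morphism
$$\big(\Lambda R\otimes\Lambda(w_i),\ dw_i=\pm f\big)\longrightarrow(\cB/\cA^+\cB)^{W_n}$$
is bijective in degrees $\leq 2n+1$. Its source is the tensor product of the polynomial algebra on the generator $ty_0$ with a contractible algebra.
This completes the proof of Theorem \ref{key}.

\begin{exm}
Let $\cA=\Lambda(v_1,v_2,v_3)$ be the model of the three dimensional torus and $\alpha=v_1v_2v_3$. One can take $I=\{0,1\}$, $c_{01}=v_1$, $\beta_0=0$ and $\beta_1=v_2v_3$. Then
$$dy_0^{(s)}=-v_1y_1^{(s)},\qquad dw_1=v_2v_3-\sum_s t^{(s)}y_1^{(s)},\qquad dw_2=\sum_s y_0^{(s)}y_1^{(s)},$$
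and $z=-\sum_s t^{(s)}y_0^{(s)}-v_1w_1$ satisfies $dz=v_1v_2v_3$.
\end{exm}

\section{Proof of Theorem \ref{main} and Theorem \ref{real}}

For $\alpha\in H^{j+1}(M)$ let $M_\alpha\to M$ be the principal $K(\Q,j)$-fibration classified by $\alpha$.
The results of sections 3 and 4 combine as follows.

\begin{lem}\label{step}
Let $M\in\cO$, $j\geq 2$, and let $\alpha\in H^{j+1}(M)$ vanish on $\pi_{j+1}(M)$.
Then for every $k$ there are $M'\in\cO$ and a $k$-acyclic map $M'\to M_\alpha$.
\end{lem}

\begin{proof}
We will construct a bundle $p:M'\to M$ with $M'\in\cO$ and connected fiber $F$, a cocycle $a\in A(M)$ representing $\alpha$, and a form $\zeta\in A^j(M')$, such that $d\zeta=p^*a$ and
\begin{equation}\label{fiber}
[\zeta|_F]:F\to K(\Q,j)\ \text{ is an isomorphism on } H^q \text{ for } q\leq k+1.
\end{equation}
This is enough. Indeed, the pair $(a,\zeta)$ defines a class in the relative cohomology of $p$ which maps to $\alpha$.
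It therefore gives a lift $M'\to M_\alpha$ of $p$ whose restriction to $F$ is, up to sign, the map in (\ref{fiber}).
The lift and this restriction have the same homotopy fiber, so the lift is $k$-acyclic by Lemma \ref{acyc}.

Suppose that $j$ is odd. Apply Theorem \ref{tower} to the trivial group, $\cA=A(M)$ and $\cB=\cA\otimes\Lambda(y)$ with $dy=a$.
Then $F=S^j$, and $\zeta=\varphi'(y)$ satisfies (\ref{fiber}).

Suppose that $j$ is even. By Theorem \ref{curv} there is a finite regular cover $N\to M$, with group $G$, which is nilpotent.
Let $\varphi:\Lambda V\to A(N)$ be the model of Theorem \ref{model}. Since $M\in\cO$, the space $V$ lies in odd degrees.
Represent the pullback of $\alpha$ by a $G$-invariant cocycle of $\Lambda V$, again denoted by $\alpha$. Its linear part is zero, because it vanishes on $\pi_{j+1}(N)$.
So it is a decomposable element of $\cA=\Lambda V^{\leq j}$. Take $n=k+1$, and let $\cB$ and $z$ be given by Theorem \ref{key}.

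Let $S$ be a $2n$-connected Stiefel manifold with a free isometric action of $W_n$. The group $\Gamma=G\times W_n$ acts freely on $N\times S$, and the quotient $M\times(S/W_n)$ lies in $\cO$.
Apply Theorem \ref{tower} to $\cB$ and the morphism $\cA\to A(N)\to A(N\times S)$. We get $E\to N\times S$ with $M'=E/\Gamma\in\cO$.
The invariant forms $a=\varphi(\alpha)$ and $\zeta=\varphi'(z)$ descend to $M$ and $M'$, and $d\zeta=p^*a$ for the projection $p:M'\to M$.

The fiber of $p$ is $F=E_x/W_n$, where $x\in N$ and $E_x$ is the part of $E$ over $\{x\}\times S$.
The image of $\cA^+$ vanishes on $\{x\}\times S$, since it consists of forms of positive degree pulled back from $N$.
So Theorem \ref{tower} gives a $W_n$-equivariant quasi-isomorphism
$$A(S)\otimes(\cB/\cA^+\cB)\longrightarrow A(E_x).$$
It follows that $H^q(F)\simeq H^q(\cB/\cA^+\cB)^{W_n}$ for $q\leq 2n$. Now (\ref{fiber}) follows from Theorem \ref{key}, as $H^*(K(\Q,j))$ is a polynomial algebra on one generator.
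\end{proof}

We now prove Theorem \ref{real}. Put $\pi=\pi_1(X)$. Rationalize the fibers of $X\to B\pi$ (\cite{BoK}, Chapter I), and let $Y$ be the $(k+1)$-st Postnikov stage of the result.
The map $X\to Y$ is $k$-acyclic and an isomorphism on $\pi_1$. The higher homotopy groups of $Y$ are finite dimensional rational vector spaces.
By Theorem \ref{nilp} there is a finite tower
$$Y=Y_r\to\cdots\to Y_1\to Y_0=B\pi,$$
in which $Y_{i+1}\to Y_i$ is the principal $K(\Q,j_i)$-fibration classified by a class $\kappa_i\in H^{j_i+1}(Y_i)$.
Here $j_i\geq 2$, and $\pi_q(Y_i)=0$ for $q>j_i$. We construct $M_i\in\cO$ and $k$-acyclic maps $f_i:M_i\to Y_i$ by induction.

The torsion subgroup $T$ of $\pi$ is finite, and $\pi/T$ is a lattice in a simply connected nilpotent Lie group $\mathcal N$.
As $\pi$ is residually finite, $T$ injects into a finite quotient $Q$ of $\pi$. Let $Q$ act freely and isometrically on a $k$-connected Stiefel manifold $S$, and put
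$$M_0=(\mathcal N\times S)/\pi.$$
This is a bundle over a nilmanifold with fiber $S/T$ and finite structure group $Q/T$. So $M_0\in\cO$.
The classifying map $f_0:M_0\to B\pi$ has homotopy fiber $S$, so it is $k$-acyclic.

Given $f_i$, the class $\alpha=f_i^*\kappa_i$ vanishes on $\pi_{j_i+1}(M_i)$, because $\pi_{j_i+1}(Y_i)=0$.
Lemma \ref{step} gives $M_{i+1}\in\cO$ and a $k$-acyclic map $M_{i+1}\to(M_i)_\alpha$.
The natural map $(M_i)_\alpha\to Y_{i+1}$ is a homotopy pullback of $f_i$. By Lemma \ref{acyc} the composition $f_{i+1}$ is $k$-acyclic.
The manifold $M=M_r$ realizes $X$ through degree $k$, and Theorem \ref{real} is proved.

This also shows that (1) implies (2) in Theorem \ref{main}. For the converse we may replace $X$ by the cover in (2).
Let $M\to Y\leftarrow X$ be a realization through a degree $k\geq\dim X$, and let $\Delta$ be the kernel of $\rho:\pi_1(M)\to\pi=\pi_1(X)$.
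Lemma \ref{acyc}, applied to the local system $\Q[\pi]$, gives isomorphisms of $\pi$-modules
$$H_q(\widetilde M/\Delta,\Q)\simeq H_q(\widetilde Y,\Q)\simeq H_q(\widetilde X,\Q),\qquad q\leq k.$$
By Theorem \ref{curv} there is a normal subgroup $\Gamma_0\subset\pi_1(M)$ of finite index such that $\widetilde M/\Gamma_0$ is nilpotent.
By Theorem \ref{nilp}, each $H_q(\widetilde M/(\Delta\cap\Gamma_0),\Q)$ is a finite dimensional unipotent representation of $\Gamma_0$.
It maps equivariantly onto $H_q(\widetilde M/\Delta,\Q)$, since the covering is finite. Moreover $H_q(\widetilde X,\Q)=0$ for $q>k$.
Hence the finite cover of $X$ with fundamental group $\rho(\Gamma_0)$ is $\Q$-nilpotent. This completes the proof of Theorem \ref{main}.

\section{Proof of Theorem \ref{ell}}

Let $(\Lambda V,d)$ be the minimal model of $X$. Then $V$ is finite dimensional and $V^1=0$.
The assumption on the Hurewicz map says that every element of $V^{even}$ is the linear part of a cocycle.
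After a change of generators we may therefore assume that $dV^{even}=0$.

Fix a basis of $V^{even}$ and a large integer $l$. For a basis element of degree $2m$, take the quotient of the Stiefel manifold $U(m+l)/U(l)$ by $SU(m)$ if $m\geq 2$, and by $U(1)$ if $m=1$.
This quotient is simply connected and nonnegatively curved. It has a Sullivan model generated by the Chern classes, together with odd generators of degree at least $2l+1$
whose differentials are polynomials in the Chern classes. We identify the top Chern class $c_m$ with the given basis element.
The product $N$ of these quotients then has a model
$$\cA=\Lambda V^{even}\otimes\Lambda C\otimes\Lambda H,\qquad dH\subset\Lambda(V^{even}\oplus C),$$
where $C$ is spanned by the remaining Chern classes, of degree at least $4$, and $H$ is spanned by the odd generators.

Let $\overline C$ be a copy of $C$ with degrees lowered by one. Put
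$$\cB=\cA\otimes\Lambda\overline C\otimes\Lambda V^{odd},$$
with $d\overline c=c$ and with the given differential on $V^{odd}$. This is an odd extension for the trivial group, and all its new generators have degree at least $3$.
By Theorem \ref{tower} it is a model of a closed simply connected manifold $E$ of almost nonnegative sectional curvature.

The algebra $\cB$ is a Sullivan extension of the contractible algebra $\Lambda(C\oplus\overline C)$. So setting $C$ and $\overline C$ equal to zero is a quasi-isomorphism
$$\cB\longrightarrow\Lambda V\otimes\Lambda H,\qquad dH\subset\Lambda V.$$
Since $H^*(X)$ is finite dimensional, for large $l$ each $dh$, $h\in H$, is the differential of an element of $\Lambda V$.
Subtracting this element from $h$, we arrange that $dH=0$. Hence $E$ is rationally homotopy equivalent to the product of $X$ with odd dimensional spheres of dimension at least $2l+1$.

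\end{document}
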